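\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\poly}{poly}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\KL}{\mathrm{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\title{On Simple Proofs of Efficient Distance Approximation\\ for Graph Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{distance-approximation} algorithm for a graph property $\calP$ queries the adjacency matrix of a graph and estimates its normalized edit distance from $\calP$ to within $\eps$. Fiat and Ron proved that $\poly(1/\eps)$ queries suffice for induced $P_3$-freeness, induced $P_4$-freeness and chordality, and that $\exp(\poly(1/\eps))$ queries suffice for induced $C_4$-freeness.

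We give short, self-contained proofs of all four results. They use no regularity lemma, removal lemma or property tester, and no outside theorem on constraint satisfaction. In each case the algorithm outputs the distance of a random sample from $\calP$. The sample has $O(\eps^{-8})$ vertices for the first three properties and $\exp(O(\eps^{-2}\log(2/\eps)))$ vertices for the fourth.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{distance} $\Delta(G,\calP)$ of an $n$-vertex graph $G$ from a graph property $\calP$ is the least number of edge insertions and deletions that bring $G$ into $\calP$, divided by $n^2$. In the \emph{adjacency-matrix model}~\cite{GGR}, an algorithm learns about $G$ by asking whether pairs of vertices are adjacent. A \emph{tester} has to tell $G\in\calP$ apart from $\Delta(G,\calP)>\eps$. A \emph{distance-approximation algorithm}~\cite{PRR} has to output $\Delta(G,\calP)$ up to an additive error of $\eps$. Both are given $\eps\in(0,1)$ and must succeed with probability at least $2/3$.

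We consider four properties. Three are defined by excluding one induced subgraph: the path $P_3$, the path $P_4$, or the cycle $C_4$ (the subscript counts vertices). The fourth, \emph{chordality}, excludes all induced cycles of length at least four.

\paragraph{Results for testing.}
Testers with $\poly(1/\eps)$ queries were found by Alon and Shapira~\cite{AS} for induced $P_3$-freeness, by Alon and Fox~\cite{AF} for induced $P_4$-freeness, and by de Joannis de Verclos~\cite{dV} for chordality. Gishboliner and Shapira~\cite{GS19} obtained the bound $\exp(\poly(1/\eps))$ for induced $C_4$-freeness.

\paragraph{Results for distance approximation.}
Fiat and Ron~\cite{FR} matched these four bounds with distance-approximation algorithms. They approximate each property by a union of partition properties, called a \emph{cover}, and estimate the distance to each member of the cover with an algorithm for dense constraint satisfaction~\cite{AE}. Their covers for induced $C_4$-freeness and chordality rest on the regularity-type decomposition of~\cite{GS19}.

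A second proof became available recently. Carenini and Seth~\cite{CS} showed that every tester in this model yields a distance-approximation algorithm with only a polynomial loss. Their theorem is much more general than the results discussed here. To derive these results from it, one needs the four testers above, a weak regularity argument adapted to the tester, and a subsampling theorem for constraints of large arity~\cite{BCCFM}.

\subsection{Our results}

We prove the four main theorems of~\cite{FR} directly, in the following explicit form.

\begin{theorem}\label{thm:paths}
Induced $P_3$-freeness and induced $P_4$-freeness have distance-approximation algorithms that make $O(\eps^{-16})$ queries.
\end{theorem}

\begin{theorem}\label{thm:c4}
Induced $C_4$-freeness has a distance-approximation algorithm that makes $\exp(O(\eps^{-2}\log(2/\eps)))$ queries.
\end{theorem}

\begin{theorem}\label{thm:chordal}
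Chordality has a distance-approximation algorithm that makes $O(\eps^{-16})$ queries.
\end{theorem}

The algorithm is always the same: sample vertices uniformly, query all pairs among them, and output the distance of the sampled graph from the property. Apart from textbook inequalities, its analysis quotes only the classical tree representations of induced $P_4$-free graphs and of chordal graphs (Facts~\ref{fact:cotree} and~\ref{fact:gavril}).

\subsubsection{The framework}
We keep the idea of covers, and the form of the partition properties in them, from~\cite{FR}. A cover with $k$ parts in total leads to a sample of $O(\eps^{-4}\log^2 k)$ vertices. To see this, we take an optimal partition of the sample and reveal a few sampled vertices together with their parts. The remaining ones become almost pairwise independent, and their common distribution tells us how to partition the whole graph.

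\subsubsection{Induced $P_3$-freeness and $P_4$-freeness}
The vertices of an induced $P_4$-free graph fall into $O(1/\eps)$ classes with almost equal neighborhoods. We let each vertex imitate a random representative. The new graph is a blow-up of a small induced subgraph of the old one, so it inherits either property.

\subsubsection{Induced $C_4$-freeness}
We remove large cliques greedily and use the same representatives argument on their union. The other vertices have neighborhoods that are, on average, close to cliques, and we trim them to cliques.

\subsubsection{Chordality}
A chordal graph is the intersection graph of $n$ subtrees of a tree. We discard every branch that holds at most $\eps n$ of the subtrees, which leaves $O(1/\eps)$ paths. We cut each path into $O(1/\eps)$ segments, so that at most $\eps n$ subtrees end inside any segment, and contract the segments. This costs at most $\eps n$ edge modifications per vertex.

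\subsection{Discussion: where the proofs become shorter}
Three ingredients of~\cite{FR} disappear. The first is the decomposition of~\cite{GS19}, whose large homogeneous subsets serve to count forbidden subgraphs. A cover only has to approximate graphs that already have the property. Single vertices are therefore good enough as representatives, and nothing needs to be counted. The second is the repeated modification of a clique tree, where maximal cliques have to be tracked through each step. Contraction takes subtrees to subtrees, so in our proof chordality is preserved automatically. The resulting tree has $O(\eps^{-2})$ nodes, compared with $O(\eps^{-25})$ in~\cite{FR}. The third is the algorithm of~\cite{AE}, which is replaced by Lemma~\ref{lem:sample}.

In contrast to the route through~\cite{CS}, testability is here a consequence of the proof. Our estimate is always $0$ when $G\in\calP$, so it also gives a tester with one-sided error. For chordality this tester samples $O(\eps^{-8})$ vertices, whereas the bound in~\cite{dV} is $O(\eps^{-37})$. We do not consider running time, nor the general partition properties treated in an appendix of~\cite{FR}.

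\subsection{Other related work}
Earlier conversions of testers into distance-approximation algorithms, with larger losses, appear in~\cite{FN,HKLLS,GKS}. Sampling statements like Lemma~\ref{lem:sample} are known~\cite{AE,BHHS,BCCFM}. Our proof of it adapts the method of conditioning and independent rounding~\cite{BRS,RT}, which has also been used for dense constraint satisfaction~\cite{YZ} and for de Finetti theorems~\cite{BH}.

Several structural ideas are also borrowed. Grouping vertices by their neighborhoods is standard for graphs of bounded VC-dimension~\cite{LS}, and nearly homogeneous partitions were combined with blow-ups in~\cite{GS17}. The outline of Section~\ref{sec:c4} (large cliques, nested neighborhoods, and trimming) comes from~\cite{GS19}, and Claim~\ref{clm:clique} is in the spirit of~\cite{GHS}. Cutting a tree with few leaves into sections, and recording the sections that each subtree touches, is a step in~\cite{dV}.

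\section{Preliminaries}\label{sec:prel}

From now on, ``$F$-free'' means induced $F$-free. For a graph $G=(V,E)$ we write $n=|V|$. We set $G(u,v)=1$ if $u=v$ or $uv\in E$, and $G(u,v)=0$ otherwise; in the latter case $u$ and $v$ are \emph{non-adjacent}. Let $N[u]=\{v: G(u,v)=1\}$ and $N(u)=N[u]\setminus\{u\}$. For two graphs on $V$, let $\Delta(G,G')$ be the number of unordered pairs on which they differ, divided by $n^2$. Thus $2\Delta(G,G')=\Pr[G(u,v)\ne G'(u,v)]$ for independent uniform $u,v\in V$.

\begin{definition}
For a graph $H$ and a map $\rho:U\to V(H)$, the {\sf blow-up} $H_\rho$ is the graph on $U$ with $H_\rho(u,v)=H(\rho(u),\rho(v))$. In other words, each vertex of $H$ is replaced by a possibly empty clique.
\end{definition}

\begin{observation}\label{obs:closure}
All four properties are preserved by blow-ups. Moreover, $C_4$-freeness and chordality are preserved by adding a vertex whose neighbors form a clique.
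\end{observation}
\begin{proof}
In $P_3$, $P_4$ and $C_\ell$ for $\ell\ge4$, the sets $N[u]$ are all distinct. Hence $\rho$ is injective on any induced copy of such a graph in $H_\rho$, and maps it to an induced copy in $H$. For the second statement, note that every vertex of $C_\ell$ has two non-adjacent neighbors.
\end{proof}

We use the semi-homogeneous partition properties of~\cite{NR,FR}.

\begin{definition}
A {\sf partition function} is a symmetric map $\phi:A\times A\to\{0,1,\bot\}$, where $A$ is a finite nonempty set of {\sf parts}. Given a graph $G$ and an {\sf assignment} $f:V\to A$, a pair $\{u,v\}$ of distinct vertices is {\sf violating} if $\phi(f(u),f(v))=1-G(u,v)$. The property $\calP_\phi$ consists of the graphs that have an assignment without violating pairs. For a finite family $\Phi$ of partition functions, let $\calP_\Phi=\bigcup_{\phi\in\Phi}\calP_\phi$. The {\sf size} of $\Phi$ is the total number of parts of its members.
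\end{definition}

Note that $n^2\Delta(G,\calP_\Phi)$ is the least number of violating pairs, over all $\phi\in\Phi$ and all assignments. All our partition functions have the following form.

\begin{definition}
Let $H$ be a graph and $\calK$ a set of cliques of $H$. The function $\phi=\phi_{H,\calK}$ has a part for each vertex of $H$ and a part for each member of $\calK$. For $x,x'\in V(H)$ and $K,K'\in\calK$,
\[
\phi(x,x')=H(x,x'),\qquad \phi(K,K')=0,\qquad
\phi(x,K)=\begin{cases}\bot&\text{if }x\in K,\\ 0&\text{otherwise.}\end{cases}
\]
\end{definition}

A graph in $\calP_{\phi_{H,\calK}}$ consists of a blow-up of $H$ and an independent set of further vertices, each having a clique as its neighborhood. By Observation~\ref{obs:closure}, it is $C_4$-free if $H$ is, and chordal if $H$ is. If $\calK$ has no members, it is just a blow-up of $H$.

\section{Distance approximation from covers}\label{sec:cover}

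The following is a variant of the definition in~\cite{FR}.

\begin{definition}
A finite family $\Phi$ of partition functions is an {\sf $\eps$-cover} for $\calP$ if $\calP_\Phi\subseteq\calP$ and $\Delta(G,\calP_\Phi)\le\eps$ for every $G\in\calP$.
\end{definition}

A \emph{sample of size $m$} from $G$ is the graph $G_\sigma$, where $\sigma:\{1,\dots,m\}\to V$ is a uniformly random map. It can be determined with at most $\binom m2$ queries.

\begin{theorem}\label{thm:cover}
Let $\calP$ be preserved by blow-ups and have an $(\eps/4)$-cover of size at most $k$, where $k\ge2$. Then there is $m=O(\eps^{-4}\log^2k)$ such that for every graph $G$, a sample of size $m$ satisfies $|\Delta(G_\sigma,\calP)-\Delta(G,\calP)|\le\eps$ with probability at least $2/3$.
\end{theorem}

The theorem rests on the next lemma.

\begin{lemma}\label{lem:sample}
Let $\Phi$ be a nonempty family of partition functions of size at most $k$, let $t\ge1$ be an integer, and let $m=(t+1)^2$. For every graph $G$, a sample of size $m$ satisfies
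\[
\Delta(G,\calP_\Phi)\le \Ex\,\Delta(G_\sigma,\calP_\Phi)+\frac1{2m}+\sqrt{\frac{\ln k}{2t}}\;.
\]
\end{lemma}

We write $\MI$ for mutual information and $\KL$ for relative entropy, with natural logarithms. Besides the chain rule we use three standard facts (see~\cite{CT}). First, $\MI(X;Y\mid W)\le\ln k$ if $X$ takes at most $k$ values. Second, $\sum_i\MI(X_i;W)\le\MI((X_i)_i;W)$ if the $X_i$ are independent. Third, $|\mu(B)-\nu(B)|\le\sqrt{\KL(\mu\|\nu)/2}$ for every event $B$ (Pinsker's inequality).

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
We regard the members of $\Phi$ as having disjoint sets of parts. Given $\sigma$, choose $\phi\in\Phi$ and an assignment $(a_1,\dots,a_m)$ for $G_\sigma$, uniformly among the choices with the fewest violating pairs. Put $u_i=\sigma(i)$ and $Z_i=(u_i,a_i)$. The distribution of $(Z_1,\dots,Z_m)$ is invariant under permutations of the indices.

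Let $B$ be the set of pairs $((u,a),(v,b))$ such that $u\ne v$ and $a,b$ are parts of some $\psi\in\Phi$ with $\psi(a,b)=1-G(u,v)$. If $(Z_i,Z_j)\in B$, then $\{i,j\}$ is violating. So the probability $p=\Pr[(Z_i,Z_j)\in B]$, which is the same for all $i\neq j$, satisfies $\binom m2p\le m^2\,\Ex\,\Delta(G_\sigma,\calP_\Phi)$. Hence
\begin{equation}\label{eq:p}
p\le2\,\Ex\,\Delta(G_\sigma,\calP_\Phi)+1/m\;.
\end{equation}

\paragraph{Conditioning.}
For $1\le j\le t+1$ let $W_j=(Z_1,\dots,Z_j)$. Since $u_1,\dots,u_m$ are independent,
\begin{align*}
(m-j)\,\MI(u_m;W_j)&\le\MI(u_{j+1},\dots,u_m;W_j)\\
&=\MI(u_{j+1},\dots,u_m;a_1,\dots,a_j\mid u_1,\dots,u_j)\le j\ln k\;.
\end{align*}
As $j/(m-j)\le1/t$, we get $\MI(u_m;W_j)\le(\ln k)/t$. By the chain rule,
\[
\sum_{j=1}^t\MI(Z_m;Z_{j+1}\mid W_j)\le\MI(Z_m;W_{t+1})\le\MI(u_m;W_{t+1})+\ln k\le2\ln k\;.
\]
Fix $1\le j\le t$ for which the $j$th term is at most $(2\ln k)/t$, and write $W=W_j$.

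\paragraph{Rounding.}
Consider a value $w$ of $W$. It determines $\phi$, because it includes $a_1$. Assign each $v\in V$, independently, a part $f(v)$ drawn from the distribution of $a_m$ given $W=w$ and $u_m=v$. (If this condition has probability zero, use any part of $\phi$.) Let $\nu_w$ be the distribution of $(v,f(v))$ for a uniform $v\in V$. The expected number of violating pairs of $f$ is $\frac{n^2}2(\nu_w\times\nu_w)(B)$, and so
\begin{equation}\label{eq:round}
2\Delta(G,\calP_\Phi)\le(\nu_w\times\nu_w)(B)\;.
\end{equation}

Let $\pi_w$ be the distribution of $(Z_m,Z_{j+1})$ given $W=w$. By symmetry its two marginals are the same distribution $\mu_w$, and therefore
\[
\KL(\pi_w\|\nu_w\times\nu_w)=\KL(\pi_w\|\mu_w\times\mu_w)+2\KL(\mu_w\|\nu_w)\;.
\]
The first term on the right averages over $w$ to $\MI(Z_m;Z_{j+1}\mid W)$. Under $\mu_w$ and $\nu_w$ the part has the same distribution given the vertex, and under $\nu_w$ the vertex is uniform. Hence $\KL(\mu_w\|\nu_w)$ averages to $\MI(u_m;W)$. The left side thus averages to at most $(4\ln k)/t$. Since $\pi_w(B)$ averages to $p$, the inequalities of Pinsker and Jensen turn~\eqref{eq:round} into
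\[
2\Delta(G,\calP_\Phi)\le p+\sqrt{(2\ln k)/t}\;.
\]
Together with~\eqref{eq:p}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\Phi$ be the cover, $t=\lceil8\eps^{-2}\ln k\rceil$ and $m=(t+1)^2$, so that $m\ge30\eps^{-4}$. Write $X=\Delta(G_\sigma,\calP)$. If $G^*\in\calP$ is closest to $G$, then $G^*_\sigma\in\calP$, and so
\[
\Ex X\le\Ex\,\Delta(G_\sigma,G^*_\sigma)\le\Delta(G,\calP)\;.
\]
In the other direction, $\Delta(G_\sigma,\calP_\Phi)\le X+\eps/4$ by the triangle inequality, so Lemma~\ref{lem:sample} gives
\[
\Delta(G,\calP)\le\Delta(G,\calP_\Phi)\le\Ex X+3\eps/4\;.
\]
Finally, changing one value of $\sigma$ changes $X$ by at most $1/m$. By the bounded differences inequality~\cite{McD}, $\Pr[|X-\Ex X|>\eps/4]\le2e^{-m\eps^2/8}<1/3$.
\end{proof}

\section{Induced $P_3$-freeness and induced $P_4$-freeness}\label{sec:paths}

The goal of this section is the following cover.

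\begin{lemma}\label{lem:paths}
For every $\eps\in(0,1)$, both $P_3$-freeness and $P_4$-freeness have $\eps$-covers of size $2^{O(1/\eps^2)}$.
\end{lemma}

For an integer $r\ge1$, call a partition of $V$ into classes \emph{$r$-fine} if $N[u]$ and $N[u']$ differ in at most $n/r$ vertices whenever $u$ and $u'$ are in the same class. The first claim holds for all graphs, and is used again in Section~\ref{sec:c4}.

\begin{claim}\label{clm:reps}
If $G$ has an $r$-fine partition into $s$ classes, then there is a map $\rho:V\to V$ that takes at most $s+r$ values and satisfies $\Delta(G,G_\rho)\le\frac3{2r}$.
\end{claim}
\begin{proof}
Split each class into blocks of size $\lceil n/r\rceil$ and at most one smaller block. This gives at most $s+r$ blocks. Choose a uniform representative from each block, independently, and let $\rho$ send every vertex to the representative of its block.

Let $u,v\in V$ be independent and uniform. If $u=v$, then $G$ and $G_\rho$ agree on $(u,v)$. The probability that $u,v$ are distinct and in the same block is at most $1/r$. When they are in different blocks, $(\rho(u),\rho(v))$ is distributed as $(u',v')$, where $u'$ and $v'$ are independent uniform members of the blocks of $u$ and $v$. Without any conditioning, $v$ is uniform and independent of $(u,u')$, and $u'$ is uniform and independent of $(v,v')$. Therefore
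\[
\Pr[G(u,v)\ne G_\rho(u,v)]\le\frac1r+\Pr[G(u,v)\ne G(u',v)]+\Pr[G(u',v)\ne G(u',v')]\le\frac3r\;.
\]
Some choice of representatives does at least as well as this average.
\end{proof}

\begin{fact}[\cite{CLS}]\label{fact:cotree}
For every $P_4$-free graph $G$ there is a rooted tree with leaf set $V$, in which each internal node has two children and a label in $\{0,1\}$, such that for all $u\neq v$ the label of the lowest common ancestor of $u$ and $v$ is $G(u,v)$.
\end{fact}

\begin{claim}\label{clm:cograph}
For every integer $r\ge1$, every $P_4$-free graph has an $r$-fine partition into at most $16r$ classes.
\end{claim}
\begin{proof}
If $n<2r$, use singletons. Otherwise, order the leaves of the tree in Fact~\ref{fact:cotree} from left to right, so that the set $L(x)$ of leaves below any node $x$ is consecutive. Cut this order into intervals of length $\lfloor n/(2r)\rfloor$, the last possibly shorter. There are at least two and at most $4r$ intervals.

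For $u\in V$, let $x_u$ be the lowest ancestor of $u$ such that $L(x_u)$ crosses a border between intervals. Classify $u$ by the label of $x_u$ and by the set of borders that $L(x_u)$ crosses. These sets of borders are nonempty, and any two are nested or disjoint. Such a family on fewer than $4r$ points has fewer than $8r$ members, so there are at most $16r$ classes.

Let $u,u'$ be in the same class. Then $L(x_u)$ and $L(x_{u'})$ intersect, begin in the same interval $J$, and end in the same interval $J'$. As $|J\cup J'|\le n/r$, it suffices to show that $G(u,v)=G(u',v)$ for $v\notin J\cup J'$.

Suppose that $v$ lies between $J$ and $J'$. Let $z$ be the child of $x_u$ with $u\in L(z)$. The set $L(z)$ lies in one interval and contains an end of $L(x_u)$, so it lies in $J$ or in $J'$. Hence $x_u$ is the lowest common ancestor of $u$ and $v$. The same holds for $x_{u'}$, $u'$ and $v$, and the two labels agree. In the remaining case $v$ is outside both $L(x_u)$ and $L(x_{u'})$. Then $G(\cdot,v)$ is constant on each of these two sets, and they intersect.
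\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Let $\calP$ be either property and let $r=\lceil2/\eps\rceil$. Let $\Phi$ contain $\phi_{H,\emptyset}$ for each $H\in\calP$ with $1\le|V(H)|\le17r$, up to isomorphism. Then $\Phi$ has size $2^{O(r^2)}$ and $\calP_\Phi\subseteq\calP$. Every $G\in\calP$ is $P_4$-free. By Claims~\ref{clm:cograph} and~\ref{clm:reps}, it is within distance $\eps$ of a blow-up of an induced subgraph $H$ of $G$ with at most $17r$ vertices. Since $H\in\calP$, this blow-up is in $\calP_\Phi$.
\end{proof}

Lemma~\ref{lem:paths} and Theorem~\ref{thm:cover} give a sample of size $O(\eps^{-8})$, which proves Theorem~\ref{thm:paths}.

\section{Induced $C_4$-freeness}\label{sec:c4}

\begin{lemma}\label{lem:c4}
For every $\eps\in(0,1)$, $C_4$-freeness has an $\eps$-cover whose size $k$ satisfies $\log k\le\exp(O(\eps^{-2}\log(2/\eps)))$.
\end{lemma}

In a $C_4$-free graph, the common neighbors of two non-adjacent vertices form a clique. We need one consequence of this.

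\begin{claim}\label{clm:clique}
Let $U$ be a set of vertices in a $C_4$-free graph that contains at most $p$ ordered non-adjacent pairs. Then $U$ can be made a clique by discarding at most $2\sqrt p$ vertices.
\end{claim}
\begin{proof}
At most $\sqrt p$ vertices of $U$ are non-adjacent to more than $\sqrt p$ vertices of $U$. If the others form a clique, we are done. Otherwise two of the others, $a$ and $b$, are non-adjacent. Then $U\cap N[a]\cap N[b]$ is a clique that omits at most $2\sqrt p$ vertices of $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:c4}]
Let $r=\lceil64/\eps^2\rceil$ and $h=r(r+1)^r+r$. For each $C_4$-free graph $H$ with $0\le|V(H)|\le h$, up to isomorphism, put $\phi_{H,\calK}$ in $\Phi$, where $\calK$ consists of all cliques of $H$, including the empty one. All graphs in $\calP_\Phi$ are $C_4$-free, and the size of $\Phi$ is $2^{O(h^2)}$, as required.

Let $G$ be $C_4$-free. Remove disjoint cliques $Q_1,\dots,Q_\ell$, each of size at least $n/r$, for as long as possible. Let $Q$ be their union and $Y=V\setminus Q$. Then $\ell\le r$, and every clique in $Y$ has fewer than $n/r$ vertices.

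\paragraph{The pairs inside $Q$.}
For $u,u'\in Q_i$ and any $j$, one of the sets $N[u]\cap Q_j$ and $N[u']\cap Q_j$ contains the other. Indeed, they are equal if $j=i$. If $j\ne i$, a vertex $v$ in the first set only and a vertex $v'$ in the second set only would give an induced cycle $u,v,v',u'$.

Classify $u\in Q_i$ by $i$ and by the numbers $\lfloor r|N[u]\cap Q_j|/|Q_j|\rfloor$ for $1\le j\le\ell$. The neighborhoods of two vertices in the same class differ in at most $|Q_j|/r$ vertices of each $Q_j$. So this is an $r$-fine partition of the induced subgraph $G[Q]$ into at most $r(r+1)^r$ classes. Claim~\ref{clm:reps} gives an induced subgraph $H$ with at most $h$ vertices, and a blow-up $F=H_\rho$ on $Q$ that differs from $G[Q]$ on at most $3n^2/r$ ordered pairs. (If $Q$ is empty, then $H$ and $F$ have no vertices.) Both $H$ and $F$ are $C_4$-free.

\paragraph{The pairs that meet $Y$.}
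For $y\in Y$, let $p_y$ be the number of ordered non-adjacent pairs of $G$ in $N(y)$. The common neighbors of a non-adjacent pair form a clique, so fewer than $n/r$ of them lie in $Y$. Hence $\sum_{y}p_y\le n^3/r$, and by the Cauchy--Schwarz inequality $\sum_y\sqrt{p_y}\le n^2/\sqrt r$.

We shrink each $N(y)$ in three steps. First, by Claim~\ref{clm:clique}, discard at most $2\sqrt{p_y}$ vertices to obtain a clique of $G$. Second, discard the fewer than $n/r$ vertices of this clique that lie in $Y$. The rest contains at most $3n^2/r$ ordered pairs that are non-adjacent in $F$. Third, by Claim~\ref{clm:clique} applied to $F$, discard at most $2n\sqrt{3/r}$ vertices to obtain a clique $C_y$ of $F$.

Let $G'$ be the graph on $V$ consisting of $F$ and the edges from each $y\in Y$ to $C_y$. Assigning each $u\in Q$ to $\rho(u)$, and each $y\in Y$ to the clique $\rho(C_y)$ of $H$, shows that $G'\in\calP_\Phi$. Finally,
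\[
\Delta(G,G')\le\frac3{2r}+\frac2{\sqrt r}+\frac1r+\frac{2\sqrt3}{\sqrt r}\le\frac8{\sqrt r}\le\eps\;.\qedhere
\]
\end{proof}

Applying Theorem~\ref{thm:cover} to the cover of Lemma~\ref{lem:c4} proves Theorem~\ref{thm:c4}.

\section{Chordality}\label{sec:chordal}

This section does not depend on the previous two.

\begin{lemma}\label{lem:chordal}
For every $\eps\in(0,1)$, chordality has an $\eps$-cover of size $2^{O(1/\eps^2)}$.
\end{lemma}

By a \emph{subtree} of a tree we mean a nonempty connected set of nodes.

\begin{fact}[\cite{Gavril}]\label{fact:gavril}
A graph $G$ is chordal if and only if there are subtrees $(T_v)_{v\in V}$ of a finite tree $T$ such that $G(u,v)=1$ exactly when $T_u\cap T_v\neq\emptyset$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:chordal}]
Let $r=\lceil1/\eps\rceil\ge2$. For a tree $R$, let $H_R$ be the intersection graph of all subtrees of $R$. It is chordal by Fact~\ref{fact:gavril}. The subtrees that contain a given node $S$ of $R$ form a clique $K_S$ of $H_R$; let $\calK_R$ be the set of these cliques. Let $\Phi$ contain $\phi_{H_R,\calK_R}$ for each tree $R$ with at most $2r^2$ nodes, up to isomorphism. All graphs in $\calP_\Phi$ are chordal. There are at most $4^s$ trees with $s$ nodes, and each contributes at most $2^s+s$ parts, so $\Phi$ has size $2^{O(r^2)}$.

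Let $G$ be chordal, with $T$ and $(T_v)_{v\in V}$ as in Fact~\ref{fact:gavril}. We find a tree $R$ and an assignment with at most $n^2/r$ violating pairs.

\paragraph{Pruning.}
Root $T$ anywhere. Call a node $x$ \emph{heavy} if, for more than $n/r$ vertices $v$, all nodes of $T_v$ lie at or below $x$. The heavy nodes form a subtree $T^*$ that contains the root. Distinct childless nodes of $T^*$ account for disjoint sets of vertices $v$, so there are fewer than $r$ such nodes. Hence $T^*$ can be partitioned into fewer than $r$ node-disjoint paths.

Let $Q=\{v:T_v\cap T^*\ne\emptyset\}$ and $Y=V\setminus Q$. Each component $C$ of $T-T^*$ consists of a node that is not heavy and all its descendants. Let $x_C\in T^*$ be the parent of that node. We then have:
\begin{itemize}
\item[(a)] At most $n/r$ vertices $v$ satisfy $T_v\subseteq C$. If $v\in Q$ and $T_v$ meets $C$, then $x_C\in T_v$.
\end{itemize}

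\paragraph{Contracting.}
Let the \emph{weight} of an edge of $T$ be the number of vertices $v$ such that $T_v$ contains exactly one of its ends. A subtree meets a path in a subpath or not at all, so each of our paths has total weight at most $2n$. Walk along the path, adding up the weights. Whenever an edge makes the sum exceed $n/r$, cut that edge and restart from zero. This splits the path into at most $2r$ \emph{segments}, and the edges within each segment weigh at most $n/r$ in total. Consequently:
\begin{itemize}
\item[(b)] For each segment $S$, there are at most $n/r$ vertices $v$ such that $T_v$ meets $S$ but does not contain it.
\end{itemize}
Let $R$ be the tree obtained from $T^*$ by contracting every segment to a node. It has at most $2r^2$ nodes. Assign each $v\in Q$ to the set $R_v$ of segments that $T_v$ meets, which is a subtree of $R$ because $T_v\cap T^*$ is connected. For $y\in Y$, let $C$ be the component of $T-T^*$ containing $T_y$, and assign $y$ to $K_S$, where $S$ is the segment containing $x_C$.

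\paragraph{Counting the violating pairs.}
There are three cases.
\begin{enumerate}
\item A pair $y\in Y$, $v\in Q$ can be violating only if it is an edge. But then, with $C$ and $S$ as above, (a) gives $x_C\in T_v$. So $R_v\in K_S$ and the partition function has value $\bot$. Thus no such pair is violating.

\item A pair inside $Y$ is violating only if it is an edge, in which case its two subtrees lie in the same component of $T-T^*$. By (a), there are at most $|Y|\cdot n/r$ such pairs.

\item Let $u,v\in Q$. If $T_u$ and $T_v$ intersect, then by (a) they intersect in $T^*$, so $R_u$ and $R_v$ intersect and the pair is not violating. In a violating pair, therefore, $T_u$ and $T_v$ are disjoint while $R_u$ and $R_v$ intersect. Root $R$, and let $S_u$ denote the top node of $R_u$. When two subtrees intersect, one contains the top node of the other; say $S_u\in R_v$. Then $T_v$ meets $S_u$. It does not contain $S_u$, since $T_u$ meets $S_u$ too. By (b), each $u$ has at most $n/r$ such partners $v$, so there are at most $|Q|\cdot n/r$ such pairs.
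\end{enumerate}
In total there are at most $n^2/r$ violating pairs, and so $\Delta(G,\calP_\Phi)\le\eps$.
\end{proof}

Lemma~\ref{lem:chordal} and Theorem~\ref{thm:cover} give a sample of size $O(\eps^{-8})$, which proves Theorem~\ref{thm:chordal}.

\end{document}
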